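# Deciding Whether a Graph Favours Cooperation Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

## Abstract

In the standard model of evolutionary games on graphs, each vertex of an undirected graph is a cooperator or a defector and plays a prisoner's dilemma with its neighbours. At each step a random vertex is replaced by a copy of a neighbour, chosen with probability proportional to fitness. An $n$-vertex graph *favours cooperation* if a single randomly placed cooperator takes over with probability greater than $1/n$. In the limit of vanishing selection intensity, this can be decided in polynomial time. At a fixed positive intensity, hardness was known only for more general models on directed graphs.

We prove that the problem is PSPACE-complete on simple, unweighted, undirected graphs. This holds for every donation game whose benefit is at least twice its cost, at every fixed selection intensity, however small. It is even PSPACE-hard to distinguish fixation probability at least $n^{-1+\gamma}$ from fixation probability at most $2^{-n^\gamma}$, for a constant $\gamma>0$. If two different edge weights are allowed, the same holds for every prisoner's dilemma. The construction turns the feeder–clique–centre unit of the megastar of Galanis, Göbel, Goldberg, Lapinskas and Richerby into a one-way valve for undirected graphs.

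## 1 Introduction

We study the complexity of predicting whether cooperation will spread through a structured population. The model was introduced by Ohtsuki, Hauert, Lieberman and Nowak [13], and we use it in the form studied by Allen et al. [1].

Two simplifications of the model are tractable. If fitness does not depend on a vertex's neighbours, the fixation probability of an advantageous mutant on an undirected graph has a fully polynomial randomised approximation scheme (FPRAS) [4, 6]. If the intensity of selection tends to zero, the leading correction to the neutral fixation probability can be computed in polynomial time [1, 11]. The restriction to weak selection is usually justified by the hardness results of Ibsen-Jensen, Chatterjee and Nowak [9]. However, those results concern a more general model, and they leave the complexity of the standard one open. We settle it here. We first describe the model.

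**Definition 1.** A *prisoner's dilemma* is given by rationals $T>R>P>S>0$. Each vertex has type $1$ (cooperator) or type $0$ (defector). If a fraction $x$ of its neighbours have type $1$, then a vertex of type $t$ has fitness $f_t(x)$, where
$$f_1(x)=Rx+S(1-x),\qquad f_0(x)=Tx+P(1-x).$$
The *donation game* with benefit $b$, cost $c$ and selection intensity $\delta$ has
$$R=1+\delta(b-c),\qquad S=1-\delta c,\qquad T=1+\delta b,\qquad P=1.$$
It is a prisoner's dilemma when $b>c>0$ and $0<\delta<1/c$.

**Definition 2.** The *death–birth process* runs on a connected undirected graph with $n$ vertices. In each step a uniformly random vertex chooses a neighbour with probability proportional to fitness, and adopts that neighbour's type. Type $t$ *fixates* if eventually every vertex has type $t$. Let $\rho_t$ be the probability of this when the process starts with one uniformly random vertex of type $t$.

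Without selection, $\rho_0=\rho_1=1/n$. The two usual criteria for the success of cooperation are $\rho_1>1/n$ and $\rho_1>\rho_0$.

### 1.1 Our results

Let $g(x)=x\ln x/(x-1)$. On unweighted graphs we need the following condition. It says that cooperation spreads between large stars whose hubs are joined.
$$2\ln(R/P)>g(T/R)-g(S/P).\tag{1}$$

**Theorem 3.** *Fix a prisoner's dilemma satisfying (1). There are a constant $\gamma>0$ and a polynomial-time algorithm which maps each quantified Boolean formula $\Phi$ to a connected, simple, unweighted, undirected graph with the following property. If the graph has $n$ vertices and $\theta\in\{0,1\}$ is the truth value of $\Phi$, then*
$$\rho_\theta\ge n^{-1+\gamma}\qquad\text{and}\qquad\rho_{1-\theta}\le 2^{-n^\gamma}.$$

**Corollary 4.** *For every such game, deciding whether $\rho_1>1/n$ is PSPACE-complete, and so is deciding whether $\rho_1>\rho_0$. Approximating $\rho_1$ within a factor $2^{n^\gamma/3}$ is PSPACE-hard. In particular, there is no FPRAS unless $\mathrm{BPP}=\mathrm{PSPACE}$.*

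**Proposition 5.** *The donation game satisfies (1) for every $\delta\in(0,1/c)$ if $b\ge2c$. It satisfies (1) for all sufficiently small $\delta>0$ if $b>3c/2$.*

Allen et al. also allow edge weights. The fraction $x$ is then a weighted fraction, and a neighbour is chosen with probability proportional to weight times fitness. In this setting no condition is needed.

**Theorem 6.** *For every prisoner's dilemma there is an integer $W$ such that Theorem 3 and Corollary 4 hold for undirected graphs with edge weights in $\{1,W\}$.*

If $0\le b\le c$, no cooperator is fitter than any defector, and comparison with the neutral process gives $\rho_1\le1/n$. So on weighted graphs the problem is trivial for $b\le c$ and PSPACE-complete for $b>c$. We do not settle the unweighted case for games that violate (1).

### 1.2 Proof techniques

The difficulty is that the model offers little control. Every edge transmits both types in both directions, and all fitnesses lie within a constant factor of each other. Nevertheless, the graph must compute reliably for exponentially many steps.

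Our starting point is the megastar of Galanis et al. [7]. There, a clique receives mutants from a single feeder vertex, and every vertex of the clique has an edge to the centre. Inside the clique the number of mutants performs a biased random walk. A trickle of mutants at the feeder therefore fills the clique and produces a large flow into the centre.

We show that an undirected version of this unit is a *valve*: it carries one type in one direction much better than it carries anything else. A clique of single vertices is a valve for defectors, and a clique of stars is a valve for cooperators.

Bundles of valves between large stars let us prescribe separate transmission rates for each type and each direction, up to rare errors. A path of such stars whose rates point outwards from a root lets a foreign type reach the root only at an exponentially small rate, which we can tune. This gives memory cells that operate on many well-separated time scales.

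The resulting circuit has no negation. It evaluates each quantifier by letting two slow cells fluctuate at random, and recording the average result in still slower cells. The final answer is fed back to the slowest cells of all, and they impose it on the whole graph.

### 1.3 Comparison with previous work

Lieberman, Hauert and Nowak [10] gave an NP-hardness result for frequency-dependent selection on directed graphs. The closest earlier work is [9], which proves PSPACE-completeness for a model with two directed graphs, one for interaction and one for replacement, and a fitness rule suited to the reduction. When the two graphs coincide, [9] obtains NP- and #P-hardness for residents that cannot reproduce. Theorem 3 has a single undirected graph, an ordinary prisoner's dilemma, and fitnesses that may be fixed arbitrarily close to $1$. Chatterjee et al. [3] prove PSPACE-hardness for a different model of spatial games, in which imitation is deterministic.

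Several ingredients have precedents.

- Joined stars and heavily weighted pairs are known to promote cooperation under weak selection [1].
- Games on a single star are solved in [8].
- Paths that drift against the mutant give exponential absorption times on directed graphs [5].
- Separation of time scales is used to build amplifiers in [14].
- Error reduction by majority goes back to von Neumann [12].

### 1.4 Outline of the paper

Section 2 analyses stars, and Section 3 constructs valves. Section 4 uses valves to implement networks with prescribed rates. Section 5 obtains exponentially small rates. Section 6 evaluates the formula, and Section 7 proves the main theorems.

## 2 Definitions and preliminaries

We work in continuous time, with each vertex updated at rate $1$. This does not change fixation probabilities. Implied constants depend only on the game. All fitnesses lie in $[S,T]$. We write $F_1=R$ and $F_0=P$ for the fitness of a vertex surrounded by its own type. A set of vertices is *uniform* if they all have the same type.

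Consider an isolated star with $K\ge2$ leaves. Let $\sigma_K^t$ be the probability that type $t$ fixates when initially only the hub has type $t$.

**Lemma 7.**

1. *$\sigma_K^t=\Omega(1)$, and $\sigma_K^t$ can be computed in time polynomial in $K$. From any state, the star becomes uniform in expected time $O(\log K)$.*
2. *As $K\to\infty$, $\ \ln(\sigma_K^0/\sigma_K^1)\to g(T/R)-g(S/P)$.*

*Proof.* Let $X(\tau)$ be the fraction of leaves not yet updated at time $\tau$. While the hub keeps its initial type, it changes type at rate at most $(T/S)X(\tau)$. Since $\mathbb E\int_0^\infty X=1$, Jensen's inequality shows that the hub never changes with probability at least $e^{-T/S}$. Every leaf is updated by time $\ln K+C$ except with probability at most $e^{-C}$. This gives both bounds in (1). The values $\sigma_K^t$ come from a linear system with $2K+2$ unknowns.

For (2), suppose that $j$ leaves have type $1$. Let $u_j$ and $v_j$ be the fixation probabilities of type $1$ when the hub has type $1$ and type $0$, respectively. Put $d_j=u_j-v_j$, so that $d_0=\sigma_K^1$ and $d_K=\sigma_K^0$. Conditioning on the first transition gives
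$$u_{j+1}-u_j=\frac{T\,d_j}{jR+(K-j)T},\qquad v_j-v_{j-1}=\frac{S\,d_j}{jS+(K-j)P}.$$
Hence
$$\frac{d_K}{d_0}=\prod_{j=0}^{K-1}\Bigl(1+\frac{T}{jR+(K-j)T}\Bigr)\Big/\prod_{j=1}^{K}\Bigl(1+\frac{S}{jS+(K-j)P}\Bigr).$$
The logarithms of the two products converge to
$$\int_0^1\frac{T\,dx}{xR+(1-x)T}=g(T/R)\qquad\text{and}\qquad\int_0^1\frac{S\,dx}{xS+(1-x)P}=g(S/P).\qquad\square$$

## 3 Valves

**Definition 8.** A *gadget* is a connected graph together with two further vertices, called the *tail* and the *head*. Each of these two *terminals* is joined to some vertices of the graph.

Freeze one terminal $x$ at type $t$ and fitness $F_t$. Freeze the other terminal $y$ at type $1-t$ and fitness $F_{1-t}$. Run the process on the remaining vertices. From every state these can all acquire type $t$, so there is a unique stationary distribution. The *current* $I^t_{xy}$ is the stationary expectation of the total fitness of the type-$t$ neighbours of $y$.

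A gadget thus has four currents, all rational.

**Lemma 9.** *Assume (1). For each $t\in\{0,1\}$ and each $Q$, there is a gadget in which $I^t_{\rm tail,head}$ is positive and at least $Q$ times each of the other three currents.*

We call such a gadget a *$t$-valve*.

*Proof.* Take $k$ *cells*. For $t=0$ a cell is a single vertex, which we also call its hub. For $t=1$ a cell is a star with $K$ leaves. Join the hubs into a clique, join every hub to the head, and join one hub to the tail. The two currents into the tail are at most $T$. It suffices to show that $I^t_{\rm tail,head}=\Omega(k)$ and $I^{1-t}_{\rm tail,head}=O(1)$.

Suppose that $j$ cells have type $t$. We claim that, up to factors $1+O(1/k)$, a cell of type $1-t$ and a cell of type $t$ switch at the respective rates
$$\nu(\phi j+h)\qquad\text{and}\qquad\nu(k-j+h).\tag{2}$$
Here $h=\Theta(1)$ if the cell is adjacent to a terminal of the opposite type, and $h=0$ otherwise. The numbers $\nu$ and $\phi$ depend only on $j$ and $k$, and they change by a factor $1+O(1/k)$ when $j$ changes by one. Finally, $\phi$ is bounded, and $\phi\ge\phi_0$ for a constant $\phi_0>1$.

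For $t=0$, let $x$ be the fraction of cooperators in the clique. Every cell has fitness $f_0(x)+O(1/k)$ or $f_1(x)+O(1/k)$, according to its type. So (2) holds with
$$\phi=\frac{f_0(x)}{f_1(x)},\qquad\nu=\frac{f_1(x)}{k\bigl(xf_1(x)+(1-x)f_0(x)\bigr)}.$$
We have $f_0>f_1$ on $[0,1]$, as required.

For $t=1$, we prove (2) in a limit. Fix $k$, and let $K\to\infty$ along a sequence on which $\sigma_K^0$ and $\sigma_K^1$ converge, to $\sigma^0$ and $\sigma^1$. A hub copies a vertex outside its star at rate $O(k/K)$. By Lemma 7, the star is uniform again after expected time $O(\log K)$. So the stationary probability that all stars are uniform tends to $1$.

Watch the process only when all stars are uniform, and measure time in units of $K$. It converges to the chain in which a cell of type $1-s$ switches at rate $\sigma^sF_s/F_{1-s}$ for each adjacent hub or terminal of type $s$. This finite chain has a unique stationary distribution, so the stationary distributions converge too. Its rates have the form (2) with
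$$\phi=(R/P)^2\sigma^1/\sigma^0,$$
which exceeds $1$ by (1) and Lemma 7. It therefore suffices to bound the currents for the limiting chain and then take $K$ large.

Fix $\phi_1\in(1,\phi_0)$ and let $k$ be large. In both cases below we equate the stationary flows between $j$ and $j+1$.

*Case 1: the tail has type $t$.* Let $p_j$ be the stationary probability that $j$ cells have type $t$. By (2), $p_1\ge\Omega(1/k)\,p_0$, and
$$p_{j+1}\ge\phi_1\frac{j}{j+1}\,p_j\qquad(1\le j\le3k/4).$$
Thus $\sum_{j\le k/2}p_j=O(k^3\phi_1^{-k/4})$, and $I^t_{\rm tail,head}=\Omega(k)$.

*Case 2: the tail has type $1-t$.* Let $p_j$ be the stationary probability that $j$ cells have type $1-t$. By (2),
$$p_{j+1}\le\bigl(1+O(1/k)\bigr)\frac{j(k-j)+O(1)}{(j+1)\bigl(\phi_0(k-j-1)+\Omega(1)\bigr)}\,p_j.$$
The multiplier is at most $1/\phi_1$ unless $k-j=O(1)$, and it is always $O(1)$. Thus $p_j=O(\phi_1^{-j})$, and $I^{1-t}_{\rm tail,head}=O(1)$. $\square$

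## 4 Implementing networks with prescribed rates

**Definition 10.** A *network* is a connected graph on $N$ *nodes*, with a rate $w^t_{xy}\in\{1,2,8\}$ for each ordered pair $(x,y)$ of adjacent nodes and each type $t$. A configuration $s$ gives each node a type.

An *ideal step* with normaliser $Z$ selects each triple $(x,y,t)$ with probability $w^t_{xy}/Z$, and otherwise does nothing. If the selected triple has $s_x=t$, the step sets $s_y=t$.

The *radius* of a change from $s$ to $s'$ is the least $r\ge1$ such that, for every $y$, the type $s'_y$ occurs in $s$ within distance $r$ of $y$.

An *$\eta$-implementation* of the network is a finite Markov chain in which every state has a configuration, and whose steps are of two kinds. Independently of the past, a step is *regular* with probability $1-\eta$, and then the configuration makes an ideal step. Otherwise the step is *faulty*. Given the past, the probability of a faulty step of radius at least $r$ is at most $\eta^r$, for every $r\ge1$.

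**Lemma 11.** *There is a constant $C_0$ such that, given a network and $\eta\in(0,1/2)$, we can construct in time $\mathrm{poly}(N,1/\eta)$ a connected simple graph with one star for each node and the following properties. Certain states are called* clean, *and in these states every star is uniform.*

1. *The death–birth process, observed in clean states at suitable stopping times, is an $\eta$-implementation with $Z=C_0N^2$. If all stars of a clean state have type $t$, then so does every vertex.*
2. *For each vertex $v$ there is a node $x$ with this property. Start with a single mutant at $v$. In the first clean state, all mutant stars are within distance $r$ of $x$, except with probability at most $\eta^r$.*
3. *Start with a single mutant at a hub. With probability $\Omega(1)$, its star is the only mutant star in the first clean state.*

*Proof.* **The graph.** Replace each node by a star with $K$ leaves. Between the hubs of adjacent nodes $x$ and $y$ we place copies of four gadgets, namely a $0$-valve and a $1$-valve in each orientation.

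Form the $4\times4$ matrix whose columns correspond to these gadgets and whose entries are the numbers $\sigma_K^tI^t_{xy}/F_{1-t}$ and $\sigma_K^tI^t_{yx}/F_{1-t}$. By Lemmas 7 and 9, we can fix the valves, independently of $K$, so that each off-diagonal entry is at most $1/100$ of the diagonal entry in its column. Scale the columns to have diagonal entries $1$. Every vector in $[1,8]^4$ is then a combination of the columns with coefficients in $[1/2,9]$.

So, for any integer $\mu$, we can choose $O(\mu)$ gadgets on the edge $\{x,y\}$ such that, in both directions and for both types,
$$\sum_{\text{gadgets on }\{x,y\}}\frac{\sigma_K^t\,I^t_{xy}}{F_{1-t}}=\mu\,w^t_{xy}+O(1).\tag{3}$$
Each hub has at most $D=C_1\mu N$ neighbours in gadgets, where $C_1$ is a large constant. We will choose $\mu$, and then $K$, to be large polynomials in $N/\eta$.

A state is *clean* if every star is uniform, and every gadget whose terminals have the same type consists entirely of that type.

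**Exposures.** When a hub is updated, it chooses a gadget vertex with probability at most $\epsilon=TD/(SK)$. Mark each update of a hub as an *exposure*, independently with probability $\epsilon$. At an exposure, the hub chooses each gadget neighbour with $1/\epsilon$ times its true probability. In all remaining cases it chooses a leaf in proportion to fitness. This reproduces the process, and exposures occur at the constant total rate $N\epsilon$.

Between exposures, each star evolves exactly as an isolated star, and a clean state stays clean. A *round* starts in a clean state. It ends at the first clean state reached at or after the next exposure. The ends of rounds are the stopping times in (1).

**Radii.** In the absence of exposures, any state becomes clean in expected time $O(N\log K+ND)$. Indeed, the stars become uniform by Lemma 7, and each gadget with equal terminals is then absorbed in expected time $O(1)$. So, from any state, the probability of an exposure before the state is clean is at most
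$$\eta_1=O\bigl(N^2D(\log K+D)/K\bigr).$$
Hence a round contains at least $r$ exposures with probability at most $\eta_1^{r-1}$.

A type can enter a gadget only from a terminal, and it can enter a star only at an exposure. So the radius of a round is at most its number of exposures. For small $\eta_1$, the same observations and Lemma 7 prove (2) and (3) of the lemma.

**The law of a round.** The first exposure occurs at a uniformly random hub. Except with probability $O(ND/\sqrt K)$, it occurs after time $\sqrt K$.

Until then, a hub of type $t$ has fitness $F_t+O(D/K)$. So, during the last $\sqrt K$ time units, a gadget with unequal terminals follows the frozen dynamics of Definition 8, except with probability $O(D/\sqrt K)$. The gadget has constant size, so its state at the exposure is within total variation distance $O(ND/\sqrt K)$ of stationarity.

Suppose that $s_x=t\ne s_y$. When the hub of $y$ is exposed, it chooses a given gadget neighbour of fitness $f$ with probability
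$$\frac{f}{\epsilon\,(KF_{1-t}+O(D))}.$$
If that neighbour has type $t$, the star is converted with probability $\sigma_K^t+O(\eta_1)$. By (3), the probability that the round converts $y$ through the edge $\{x,y\}$, and changes no other star, is therefore
$$\frac{\mu\,w^t_{xy}}{N\epsilon K}=\frac{w^t_{xy}}{Z},\qquad Z=\frac{TC_1}{S}N^2,$$
up to an error $O(1/\mu+ND/\sqrt K+\eta_1)$. Apart from these events, the configuration changes with probability at most $\eta_1$.

Choose $\mu$ and $K$ so that $\eta_1\le\eta^2$, and so that the new configuration is within total variation distance $\eta/Z$ of an ideal step. If $C_1$ is large, every possible outcome of an ideal step, including no change, has probability at least $1/Z$. So every outcome has at least $1-\eta$ times its ideal probability. This gives the division into regular and faulty steps. Finally, $\eta_1^{r-1}\le\eta^r$ for $r\ge2$. $\square$

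## 5 Exponentially small rates

**Definition 12.** A *circuit* is a weakly connected, loopless directed multigraph with $m$ arcs and at most $m$ vertices, called *units*. It comes with an integer $L\ge m$, and with integers $a_e^0,a_e^1\in[0,L/2]$ for each arc $e$. We call $2^{-a_e^t}$ the *rate of $e$ for type $t$*. For an assignment $z$ of types to units, let
$$\lambda_i(z)=\sum_{e=(j,i):\ z_j\ne z_i}2^{-a_e^{z_j}}.$$

We turn a circuit into a network. Each unit becomes a node, called its *root*. Each arc becomes a *wire*, which is a path with $2L$ interior nodes joining the two roots. The $L$ interior nodes nearest to a root form an *arm* of that unit. The rates are as follows.

- The middle edge of each wire has all four rates equal to $1$.
- On every other edge, both *outward* rates (away from the nearer root) equal $8$.
- On the arm at the head of $e$, the inward rate for type $t$ is $1$ on $a_e^t$ of the $L$ edges, and $2$ on the others.
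- On the arm at the tail of $e$, all inward rates are $1$.

Let $q_A^t$ be the product, over the edges of arm $A$, of the inward rate for type $t$ divided by $8$. Then $q_A^t=4^{-L}2^{-a_e^t}$ at the head of $e$, and $q_A^t=8^{-L}$ at the tail.

A unit is *settled* if all of its arms have the type of its root. A state is settled if every unit is. An *epoch* runs from a settled state to the next settled state, and contains at least one step. Throughout this section, $L$ is sufficiently large, and we consider an $\eta$-implementation with $\eta=1/(L^2Z)$ and $Z=C_0N^2$. The main result of the section is the following.

**Lemma 13.** *There is a number $\Lambda=2^{O(m)}L^{O(1)}$ with the following properties.*

1. *If an epoch starts with root types $z$, then the probability that it ends with $z_i$ changed lies between*
$$\Lambda^{-1}4^{-L}\lambda_i(z)\qquad\text{and}\qquad\Lambda\,4^{-L}\bigl(\lambda_i(z)+2^{-L}\bigr).$$
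2. *From any state in which unit $i$ is settled, its root changes before the next settled state with probability at most $\Lambda4^{-L}$.*

### 5.1 Settling

For lower bounds, let steps occur at the times of a Poisson process of rate $Z/(1-\eta)$. With probability at least $1/2$, a given interval of length $2L$ contains no faulty step. Conditioned on this, the configuration follows the *ideal process*, in which each triple $(x,y,t)$ has an independent clock of rate $w^t_{xy}$.

**Lemma 14.** *Start from any state, and fix a set of units with $h$ arms in total. With probability at least $3^{-h}/2$, these units are settled at time $L$ and their roots have never changed. Consequently, from any state, the expected number of steps until the next settled state is at most $\Lambda_0=2^{O(m)}L^{O(1)}$.*

*Proof.* Consider the ideal process. On each of the $h$ arms, track the length of the initial segment that has the root's type. It increases at rate $8$ unless it equals $L$. It decreases by one at rate at most $2$, and reaching $-1$ means that the root changes. Different arms use different clocks.

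So these lengths jointly dominate independent random walks which start at $0$, move up at rate $8$ and down at rate $2$, and are reflected at $L$. Such a walk avoids $-1$ up to time $L$ with probability $3/4-o(1)$. It is at $L$ at time $L$ with probability $3/4-o(1)$. Both events hold with probability at least $1/3$. $\square$

### 5.2 Reaching a root

Suppose that unit $i$ is initially settled, with type $1-t$. A step of radius $r$ *threatens* $i$ if, just before the step, some node of type $t$ is within distance $r$ of the root of $i$. The root cannot change before it is threatened.

For an arm $A$ of $i$, let $J_A(k)$ indicate that, after $k$ steps, type $t$ occurs on the wire containing $A$. Here a wire includes its roots.

**Lemma 15.** *For every stopping time $\tau$ of finite mean, the probability that $i$ is threatened during the first $\tau$ steps is at most*
$$O(LZ)\;\mathbb E\sum_{k<\tau}\sum_A\bigl(q_A^tJ_A(k)+\eta^L\bigr),$$
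*where $A$ ranges over the arms of $i$.*

*Proof.* Fix an arm $A$, and number the nodes of its wire $0,\dots,2L+1$, starting from the root of $i$. Let $w_d$ be the inward rate for type $t$ between nodes $d$ and $d-1$. Define
$$\Delta_1=1,\qquad\Delta_{d+1}=\Bigl(1+\frac1L\Bigr)\frac{w_d}{8}\Delta_d,\qquad h(d)=\sum_{j=d+1}^{L+1}\Delta_j.$$
Thus $h(d)=0$ for $d>L$, $h(0)\le2$ and $h(L)\le3q_A^t$. For $1\le d\le L$,
$$8^{-d}\le h(d)\le\Delta_d\qquad\text{and}\qquad h(d-1)\le9h(d).$$

Let $d$ be the first position of type $t$ on the wire, or $2L+2$ if there is none. A step of radius $r$ that does not threaten $i$ reduces $d$ by at most $r$. We bound the expected change in $h(d)$, setting it to zero when a threat occurs.

*Case 1: $d\le L$.* An ideal step decreases $d$ by one with probability $w_d/Z$, and increases it with probability at least $8/Z$. Its expected effect is at most
$$\frac{w_d\Delta_d-8\Delta_{d+1}}{Z}=-\frac{w_d\Delta_d}{LZ}\le-\frac{h(d)}{LZ}.$$
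Faulty steps contribute at most $\sum_{r\ge1}(9\eta)^rh(d)\le18\eta\,h(d)$. The total is at most $-h(d)/(2LZ)$.

*Case 2: $L<d\le2L+1$.* The expected increase is at most $(1/Z+18\eta)h(L)\le3q_A^t$.

*Case 3: $d=2L+2$.* Only a step of radius greater than $L$ can make $h(d)$ positive. The expected increase is at most $2\eta^L$.

Let $H_k$ be the sum of $h(d)$ over the arms of $i$ after $k$ steps, set to zero from the first threat onwards. Since $H_0=0$, summing the drift bounds gives
$$\mathbb E\sum_{k<\tau}H_k\le2LZ\;\mathbb E\sum_{k<\tau}\sum_A\bigl(3q_A^tJ_A(k)+2\eta^L\bigr).$$
If the nearest node of type $t$ is at distance $d$ from the root, the next step is a threat with probability at most $\eta^{d-1}$. Before the first threat, this is at most $8H_k+\eta^L$. Summing over $k<\tau$ completes the proof. $\square$

### 5.3 Proof of Lemma 13

Apply Lemma 15 with $\tau$ the time of the next settled state. We have $\mathbb E\tau\le\Lambda_0$ and $q_A^t\le4^{-L}$. So a settled unit is threatened with probability at most $\Lambda_14^{-L}$, where $\Lambda_1=2^{O(m)}L^{O(1)}$. This proves (2).

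For the upper bound in (1), consider the arms $A$ of $i$.

- Suppose that the two roots of the wire initially differ. We use $J_A\le1$. The values $q_A^t$ of these arms sum to at most $4^{-L}\lambda_i(z)+m8^{-L}$.
- Suppose that the two roots initially agree. Then $J_A=0$ until some unit has been threatened. Hence $\mathbb E\sum_{k<\tau}J_A(k)\le m\Lambda_14^{-L}\Lambda_0$, and $q_A^t$ times this quantity is at most $m\Lambda_0\Lambda_116^{-L}$.

Since $\eta^L\le8^{-L}$, Lemma 15 gives the upper bound.

For the lower bound, choose an arc $e=(j,i)$ with $z_j=t\ne z_i$ and $2^{-a_e^t}\ge\lambda_i(z)/m$. Let $A$ be the arm at its head. With probability at least $1/(2Z)$, the first step converts the last node of $A$ to type $t$.

Now run the ideal process. Until a root changes, the wires evolve independently. On the wire of $e$, the first position $d$ of type $t$ starts at $L$. It moves to $d-1$ at rate $w_d$ and to $d+1$ at rate $8$. By the gambler's ruin formula, it reaches $0$ before $L+1$ with probability at least $3q_A^t/4$.

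While $1\le d\le L$, the quantity $2^{-d}$ has drift at most $-2\cdot2^{-d}$. So the walk is still in this range at time $2L$ with probability at most $e^{-4L}=o(q_A^t)$. The walks in the proof of Lemma 14, started from $L$, show that no other wire attempts to change a root by time $2L$, with probability $1-o(1)$.

Thus the root of $i$ changes during the epoch with probability $\Omega(q_A^t/Z)$. By Lemma 14, with probability at least $3^{-2m}/2$ the epoch then ends with no further change of a root. $\square$

## 6 Evaluating the formula

### 6.1 The circuit

Let $\Phi=Q_1x_1\cdots Q_qx_q\,\varphi$, with truth value $\theta$. Push all negations in $\varphi$ to the variables. Replace $x_l$ by $u_l$ and $\neg x_l$ by $v_l$, to obtain a monotone formula $\psi_q$. We may assume that it contains a gate. For $l=q,\dots,1$, define
$$\psi_{l-1}(\cdot)=\begin{cases}\psi_l(\cdot,1,0)\vee\psi_l(\cdot,0,1)&\text{if }Q_l=\exists,\\ \psi_l(\cdot,1,0)\wedge\psi_l(\cdot,0,1)&\text{if }Q_l=\forall.\end{cases}$$
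Each $\psi_l$ is a monotone function of $u_1,v_1,\dots,u_l,v_l$, and $\psi_0=\theta$.

The circuit has the following units, listed from slowest to fastest. Every gate is listed after its inputs and has an arc from each of them.

1. There are $M$ *sources*, each with an arc from the unit $y_0$ defined below.
2. There are an OR gate $U$ and an AND gate $V$. The inputs of each are all the sources.
3. For $l=1,\dots,q$ in turn, there are:
   - $21$ *samplers*, each with an arc from $y_l$;
   - the gates of a fixed monotone formula for the majority of these samplers, with output gate $y_{l-1}$;
   - two *rails* $u_l$ and $v_l$, each with arcs from $U$ and $V$.
4. Finally, there are the gates of $\psi_q$, with output gate $y_q$.

Let $M$ be the number of arcs not incident to a source, so that $m=4M$. By padding $\Phi$, we may assume that $m$ is large. The sources have rank $0$, and the other units have ranks $1,2,\dots$ in the order listed. Each unit also has a *bias* $\beta$.

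| Unit | Bias |
|---|---|
| source | $0$ |
| OR gate, AND gate | $25$, $-25$ |
| rail, sampler with $Q_l=\exists$ | $-10$, $14$ |
| rail, sampler with $Q_l=\forall$ | $10$, $-14$ |

Put
$$\varepsilon=2^{-m^2},\qquad G=300m,\qquad L=2m^2G(m+1),\qquad r_i=\varepsilon^{G(m-i)}.$$
Each arc into a unit of rank $i$ and bias $\beta$ has rate $r_i$ for type $0$ and rate $r_i\varepsilon^{-\beta}$ for type $1$. These rates are permitted by Definition 12, and $2^{-L}\le\varepsilon^Gr_0$. Since $\Lambda=2^{O(m)}$, we may assume that $100m^3\Lambda^2\le1/\varepsilon$.

We observe the implementation at the ends of epochs. The key lemma is the following.

**Lemma 16.** *From any settled state in which some source has type $\theta$, all units eventually have type $\theta$ with probability at least $1-\varepsilon^{18}$.*

### 6.2 The stationary distribution

Fix a settled state $\xi$ in which both types occur among the sources. Start the chain of epochs at $\xi$. Whenever an epoch changes a source, return to $\xi$ instead. In every state some source disagrees with $y_0$, so such a return is always possible. The modified chain therefore has a unique stationary distribution $\pi$. All probabilities in this subsection are under $\pi$.

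Consider an assignment $\omega$ of types to all units up to some rank, agreeing with $\xi$ on the sources. Call $\omega$ *typical* if each of its other values has probability at least $\varepsilon^{30}$, conditioned on its values of lower rank. A typical assignment has probability at least $\varepsilon^{30m}$. Conditioned on a typical assignment, its extension to further units is atypical with probability at most $m\varepsilon^{30}$.

**Lemma 17.** *Consider the unit of rank $i\ge1$, with type $z_i$ and bias $\beta$. Let $\omega$ be a typical assignment to the slower units. Let $n_t$ count the arcs into this unit from units of type $t$, and put*
$$X=\mathbb E\bigl[n_1\mathbf 1_{z_i=0}\mid\omega\bigr],\qquad Y=\mathbb E\bigl[n_0\mathbf 1_{z_i=1}\mid\omega\bigr].$$
*Then*
$$\varepsilon^{-\beta}X\le\Lambda^2Y+\varepsilon^{100}\qquad\text{and}\qquad Y\le\Lambda^2\varepsilon^{-\beta}X+\varepsilon^{100}.$$

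*Proof.* By Lemma 13, an epoch changes some slower unit with probability at most
$$\chi=2m^2\Lambda\,4^{-L}r_i\,\varepsilon^{G-25}.$$
This includes the epochs that cause a return to $\xi$.

Consider the set of states that agree with $\omega$ and have $z_i=0$. The stationary flow out of this set is at least
$$\Lambda^{-1}4^{-L}r_i\varepsilon^{-\beta}X\,\pi(\omega)-\chi.$$
The flow into it is at most
$$\Lambda4^{-L}\bigl(r_iY\pi(\omega)+2^{-L}\bigr)+\chi.$$
The flows are equal and $\pi(\omega)\ge\varepsilon^{30m}$, which gives the first inequality. The second follows in the same way from the set with $z_i=1$. $\square$

The inputs of gates and rails are slower units, so they are determined by $\omega$. Lemma 17 therefore has two immediate consequences, conditioned on any typical assignment to the slower units.

- **(G)** A gate differs from the OR or AND of its inputs with probability at most $\varepsilon^{24}$. For example, consider an OR gate. If some input is $1$, then $\mathbb P(z_i=0\mid\omega)\le X\le\varepsilon^{25}(\Lambda^2m+1)$. If none is, then $X=0$ and $\mathbb P(z_i=1\mid\omega)\le Y\le\varepsilon^{100}$.
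- **(R)** If $U=1$ and $V=0$, then a rail of an existential variable equals $1$ with probability in $[\varepsilon^{11},\varepsilon^9]$. Here $X$ and $Y$ are just the conditional probabilities of its two values. A rail of a universal variable equals $0$ with probability in the same interval.

**Lemma 18.** *Let $0\le l\le q$. Let $\omega$ be a typical assignment to all units up to $v_l$ (up to $V$, if $l=0$), in which $U=1$ and $V=0$. Then*
$$\mathbb P\bigl(y_l\ne\psi_l(\omega)\mid\omega\bigr)\le\varepsilon^{20}.$$

*Proof.* We use downward induction on $l$. For $l=q$, by (G), the probability is at most $m(\varepsilon^{24}+\varepsilon^{30})$.

Assume the statement for $l$. We treat $Q_l=\exists$; the other case follows by exchanging the two types. Fix $\omega$ as in the statement for $l-1$, and let $f=\psi_{l-1}(\omega)$.

First condition on a typical extension $\omega'$ of $\omega$ to all units slower than $u_l$. By (R), each extension of $\omega'$ to the two rails is typical.

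- If $f=1$, then by monotonicity there is a rail whose having type $1$ forces $\psi_l=1$. By (R) and induction, $\mathbb P(y_l=1\mid\omega')\ge\varepsilon^{11}/2$.
- If $f=0$, then $\psi_l=0$ unless both rails have type $1$. So $\mathbb P(y_l=1\mid\omega')\le\varepsilon^{18}+\varepsilon^{20}$.

Now condition only on a typical extension of $\omega$ that ends with one of the samplers of level $l$. Averaging over $\omega'$, the conditional probability that $y_l=1$ is at least $\varepsilon^{11}/3$ if $f=1$, and at most $2\varepsilon^{18}$ if $f=0$.

Apply Lemma 17 to such a sampler $z$, given a typical extension $\omega''$ of $\omega$ to the units slower than $z$. We may assume that both values of $z$ give typical assignments, with the following provisos. If the value $1-f$ does not, then $z$ is wrong with probability less than $\varepsilon^{30}$. If the value $f=0$ does not, then $X\le\varepsilon^{30}$, which is enough below.

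- If $f=1$, then $X\ge\mathbb P(z=0\mid\omega'')\,\varepsilon^{11}/3$ and $Y\le1$. Hence $\mathbb P(z=0\mid\omega'')\le4\Lambda^2\varepsilon^3$.
- If $f=0$, then $Y\ge\mathbb P(z=1\mid\omega'')/2$ and $X\le2\varepsilon^{18}$. Hence $\mathbb P(z=1\mid\omega'')\le5\Lambda^2\varepsilon^4$.

So each sampler is wrong with probability at most $\varepsilon^2$, conditioned on any typical values of its predecessors. Exposing the samplers in order, and then using (G) for the majority formula, we obtain
$$\mathbb P(y_{l-1}\ne f\mid\omega)\le\binom{21}{11}\varepsilon^{22}+m(\varepsilon^{24}+\varepsilon^{30})\le\varepsilon^{20}.\qquad\square$$

### 6.3 Proof of Lemma 16

Suppose first that both types occur among the sources. By (G) and Lemma 18 with $l=0$, we have $\pi(y_0\ne\theta)\le2\varepsilon^{20}$.

By Lemma 13, the stationary rate of returns to $\xi$ is at least $\Lambda^{-1}4^{-L}r_0/2$. The rate of returns in which some source of type $\theta$ changes is at most
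$$M\Lambda4^{-L}\bigl(2\varepsilon^{20}r_0+2^{-L}\bigr).$$
The excursions between returns are independent and identically distributed. So the ratio of these two rates is the probability that, in the unmodified chain, the first epoch to change a source changes one of type $\theta$. This ratio is at most $\varepsilon^{19}$.

The bound holds for every $\xi$. Hence all sources reach type $\theta$ with probability at least $1-M\varepsilon^{19}$.

Now suppose that all sources have type $\theta$. Without the arcs into the sources, the circuit is acyclic. Fix a topological order, and consider the first unit whose type is not $\theta$. All of its inputs have type $\theta$. So in each epoch it changes with probability at least $\Lambda^{-1}4^{-L}r_1\varepsilon^{25}$.

Each earlier unit that is not a source has $\lambda_i(z)=0$. So the probability that an epoch changes a source or an earlier unit is at most $2m\Lambda4^{-L}r_0$. The unit under consideration therefore changes strictly first, except with probability at most $2m\Lambda^2\varepsilon^{G-25}$. There are at most $m$ such stages, so the total failure probability is at most $\varepsilon^{18}$. $\square$

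## 7 Proofs of the main results

**Proof of Theorem 3.** Construct the circuit of Section 6 and its network from Section 5. Apply Lemma 11 with $\eta=1/(L^2Z)$. This takes polynomial time and gives a graph with $n=m^{O(1)}$ vertices. In a settled clean state in which all units have type $\theta$, every vertex has type $\theta$.

Suppose that the mutant has type $\theta$ and is placed at the hub of a source's root. By Lemma 11(3), that star is converted with probability $\Omega(1)$. A source has only three arms. So by Lemma 14, with probability $\Omega(1)$ it becomes settled with type $\theta$. By Lemmas 13(2) and 16, type $\theta$ then fixates with probability $1-o(1)$. There are $M$ such hubs, so $\rho_\theta=\Omega(m/n)$.

Suppose instead that the mutant has type $1-\theta$, and is placed anywhere. By Lemma 11(2), except with probability $\eta^L$, the mutant stars in the first clean state lie within distance $L$ of some fixed node. They are then confined to the roots and arms of two units. So some source is settled with type $\theta$. By Lemmas 13(2) and 16,
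$$\rho_{1-\theta}\le\eta^L+\Lambda4^{-L}+\varepsilon^{18}\le2^{-m^2}.$$
Since $n=m^{O(1)}$ and $m$ is large, both bounds in the theorem hold for a sufficiently small constant $\gamma$. $\square$

**Proof of Corollary 4.** Deciding the truth of a quantified Boolean formula is PSPACE-complete [15], so Theorem 3 gives all the hardness statements.

For membership, the fixation probabilities solve a nonsingular linear system with $2^n$ unknowns, each of whose rational coefficients is computable in polynomial time. A nonsingular rational linear system can be solved exactly in space polylogarithmic in its size [2]. So both comparisons can be made in polynomial space. $\square$

**Proof of Proposition 5.** Let $u=\delta c\in(0,1)$, so that $T/R=1+u/R$ and $S/P=1-u$. We have $g(x)\le(1+x)/2$ for $x>1$, and $g(x)\ge x$ for $x<1$. If $b\ge2c$, then $R\ge1+u$. So the left side of (1) exceeds the right side by at least
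$$2\ln(1+u)-u-\frac{u}{2(1+u)}.$$
This function is concave, vanishes at $0$, and is positive at $1$. It is therefore positive on $(0,1)$.

For the second statement, $g(1+x)=1+x/2+O(x^2)$. So the difference between the two sides of (1) is $\delta(2b-3c)+O(\delta^2)$. $\square$

**Proof of Theorem 6.** Condition (1) was used only to construct the $1$-valve. In that construction, replace each star by a hub and one further vertex, joined by an edge of weight $W$.

As $W\to\infty$, a hub copies a vertex outside its pair at rate $O(k/W)$. A mixed pair becomes uniform in expected time $O(1)$, and each type wins with probability tending to $1/2$. The limiting argument of Lemma 9 now gives (2) with $\phi=(R/P)^2>1$. Fix a sufficiently large $W$. All other edges have weight $1$, and the rest of the proof is unchanged. $\square$

## References

1. B. Allen, G. Lippner, Y.-T. Chen, B. Fotouhi, N. Momeni, S.-T. Yau and M. A. Nowak. Evolutionary dynamics on any population structure. *Nature* 544:227–230, 2017.
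2. A. Borodin, S. Cook and N. Pippenger. Parallel computation for well-endowed rings and space-bounded probabilistic machines. *Information and Control* 58:113–136, 1983.
3. K. Chatterjee, R. Ibsen-Jensen, I. Jecker and J. Svoboda. Complexity of spatial games. In *Proc. FSTTCS*, 2022.
4. J. Díaz, L. A. Goldberg, G. B. Mertzios, D. Richerby, M. Serna and P. G. Spirakis. Approximating fixation probabilities in the generalized Moran process. *Algorithmica* 69:78–91, 2014.
5. J. Díaz, L. A. Goldberg, D. Richerby and M. Serna. Absorption time of the Moran process. *Random Structures & Algorithms* 49:137–159, 2016.
6. L. Durocher, P. Karras, A. Pavlogiannis and J. Tkadlec. Invasion dynamics in the biased voter process. In *Proc. IJCAI*, 2022.
7. A. Galanis, A. Göbel, L. A. Goldberg, J. Lapinskas and D. Richerby. Amplifiers for the Moran process. *Journal of the ACM* 64(1), article 5, 2017.
8. C. Hadjichrysanthou, M. Broom and J. Rychtář. Evolutionary games on star graphs under various updating rules. *Dynamic Games and Applications* 1:386–407, 2011.
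9. R. Ibsen-Jensen, K. Chatterjee and M. A. Nowak. Computational complexity of ecological and evolutionary spatial dynamics. *PNAS* 112:15636–15641, 2015. See also *The complexity of evolutionary games on graphs*, Technical Report IST-2015-323.
10. E. Lieberman, C. Hauert and M. A. Nowak. Evolutionary dynamics on graphs. *Nature* 433:312–316, 2005.
11. A. McAvoy and B. Allen. Fixation probabilities in evolutionary dynamics under weak selection. *Journal of Mathematical Biology* 82, article 14, 2021.
12. J. von Neumann. Probabilistic logics and the synthesis of reliable organisms from unreliable components. In *Automata Studies*, Princeton University Press, 1956.
13. H. Ohtsuki, C. Hauert, E. Lieberman and M. A. Nowak. A simple rule for the evolution of cooperation on graphs and social networks. *Nature* 441:502–505, 2006.
14. A. Pavlogiannis, J. Tkadlec, K. Chatterjee and M. A. Nowak. Construction of arbitrarily strong amplifiers of natural selection using evolutionary graph theory. *Communications Biology* 1, article 71, 2018.
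15. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *Proc. STOC*, 1973.
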